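\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf\normalsize DENSITY BOUNDS FOR MULTIPLE PACKINGS AND COVERINGS\\ BY CONGRUENT BALLS IN HIGH DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The largest density $\delta_k(n)$ of a $k$-fold packing of congruent balls in $\R^n$ is studied when $k$ grows with $n$. For $n\le k\le n^A$, with $A$ fixed, the deficit $k-\delta_k(n)$ is shown to lie between constant multiples of $\sqrt{kn}$ and $\sqrt{kn\log n}$. No lattice structure or periodicity is assumed. Consequently $\delta_k(n)/k\to1$ is possible only if $k/n\to\infty$, and it does hold if $k/(n\log n)\to\infty$. In the same range of $k$, the least excess density of $k$-fold coverings of multiplicity $\exp(n^{o(1)})$ is shown to be $\sqrt{kn}\,n^{o(1)}$.
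\end{abstract}

\section{Introduction}\label{sec:intro}

A family of congruent balls in $\R^n$ is a $k$-fold packing if no point is interior to more than $k$ of them. It is a $k$-fold covering if every point belongs to at least $k$ of them. Such arrangements are a classical subject of discrete geometry, see \cite{ft79} and the survey in \cite{bmp05}. Multiple packings are also the Euclidean form of list-decodable codes \cite{bf63,zv22}. The density of a $k$-fold packing is at most $k$, and that of a $k$-fold covering is at least $k$. The basic problem is how closely these trivial bounds can be approached.

Two regimes have received most of the attention. For fixed $n$ and $k\to\infty$, both optimal densities are $k+o(k)$, and the error term is a question about irregularities of distribution \cite{bc87}. For fixed $k$ and $n\to\infty$, the packing density is exponentially small. Few \cite{few64} bounded it by a constant multiple of $(n+1)^k(k/(k+1))^{n/2}$, and later work has concerned the exponential rate \cite{bli99,zv22}. Few's bound exceeds $k$ once $k$ is a large multiple of $\sqrt{n/\log n}$.

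Between these regimes there is a transition from very sparse to nearly perfect arrangements, and little is known about it. On the constructive side, random methods going back to \cite{rog57,er62} give $k$-fold coverings of density $O(\max\{k,n\log n\})$, see \cite{fnn18,np18}. For $k=1$, the bound of \cite{cfr59} shows that covering densities are at least of order $n$, and \cite{bglps25} gives coverings with density and multiplicity of order $n\log n$. We are not aware of any previous result that rules out $k$-fold packings of density $(1-o(1))k$ when $k$ is of order $n$. Nor do we know of one that gives the joint dependence of the deficit on $k$ and $n$.

Here two results are proved for $n\le k\le n^A$, where $A\ge1$ is arbitrary but fixed and $n$ is large.
\begin{enumerate}[label=(\textit{\roman*})]
\item The largest density of a $k$-fold packing satisfies
\[
c\sqrt{kn}\;\le\;k-\delta_k(n)\;\le\;C\sqrt{kn\log n},
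\]
with $c,C>0$ depending only on $A$. This locates the transition between $k\asymp n$ and $k\asymp n\log n$.
\item For every $\gamma\in(0,1/10]$, a $k$-fold covering in which no point is interior to more than $\exp(n^\gamma)$ balls has density at least $k+\sqrt{kn}\,n^{-5\gamma}$. Coverings of this kind exist with density $k+O(\sqrt{kn\log n}+n\log n)$.
\end{enumerate}
The lower bounds are the new part. The upper bounds come from a standard random construction.

The idea is as follows. Near a typical point, order $k$ boundary spheres look like hyperplanes with almost orthogonal normals. We move the point at random, with a bias of order $\sqrt{n/k}$ towards each of these balls. The biases add up to $\sqrt{kn}$. The difficulty is that the pushes meant for the other balls have a much larger combined effect on a given ball than its own push. We arrange that this combined effect is indistinguishable, to high precision, from a Gaussian displacement that does not depend on the arrangement. Such a displacement leaves the expected number of covering balls unchanged.

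Several ingredients are borrowed. Lemma~\ref{lem:pairs} uses the averaging behind the Elias--Bassalygo bound. The biased signs form a Riesz product, as in the discrepancy bounds of \cite{hal81}. Reducing correlations by multiplying independent factors is familiar from small-bias distributions \cite{nn93}. Passing from bounded independence to smooth functions by Taylor expansion is a device of \cite{knw10}, and it is combined here with Lindeberg's replacement argument.

Section~\ref{sec:setup} fixes the setting, and Section~\ref{sec:local} describes an arrangement near a typical point. Section~\ref{sec:move} constructs and analyses the displacement. The lower bounds are derived in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} says what remains open.

\section{Arrangements of congruent balls}\label{sec:setup}

\subsection{Density and multiplicity}

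An arrangement is a locally finite family of congruent balls, with repetitions allowed. Let $N(x)$ be the number of open balls containing $x$. The multiplicity of the arrangement is $\sup_xN(x)$. Consider the total volume of the balls centred in $[-R,R]^n$, divided by $(2R)^n$. The density is the upper limit of this quotient as $R\to\infty$ for packings, and its lower limit for coverings.

It is convenient to work with stationary random arrangements. Take an arrangement of density $t$ and multiplicity at most $M<\infty$. Translate it by a uniform point of $[-R,R]^n$, and let $R\to\infty$ along a sequence that realises the density. The number of centres in any bounded set is uniformly bounded, so a subsequence converges in law. The limit is stationary and satisfies $N\le M$ and $\E N(x)=t$. If the original arrangement is a $k$-fold covering by closed balls, so is the limit. In particular,
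\begin{equation}\label{eq:mean}
\E N(Z_0)=t\quad\text{for every random }Z_0\text{ independent of the arrangement.}
\end{equation}

\subsection{Local coordinates}

We scale the balls to have radius $n$. For the open ball $B_i$ with centre $c_i$, put
\[
\beta_i=\frac{|c_i|^2-n^2}{2n},\qquad v_i=-\frac{c_i}{n},\qquad\text{so that}\quad |v_i|^2=1+\frac{2\beta_i}{n}.
\]
Then
\begin{equation}\label{eq:ball}
x\in B_i\iff \beta_i+\ip{v_i}{x}+\frac{|x|^2}{2n}<0 .
\end{equation}
By stationarity, $\E\#\{i:\beta_i\le b\}=t(1+2b/n)^{n/2}\le te^b$ for $b\ge-n/2$. Hence
\begin{equation}\label{eq:intensity}
\E\sum_iF(\beta_i)=t\int_{-n/2}^\infty F(\beta)\Big(1+\frac{2\beta}{n}\Big)^{n/2-1}d\beta .
\end{equation}
For $n\ge4$ the weight in this integral is at most $\max\{e^{\beta},e^{\beta/2}\}$.

Fix $A\ge1$ and $\gamma\in(0,1/10]$, and define
\begin{gather*}
m=\lceil20A/\gamma\rceil,\qquad p=\frac1{m+2},\qquad d=\lfloor pn\rfloor,\\
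\rho=n^{\gamma-1/2},\qquad L=n^{1/2-2\gamma},\qquad H=2A\log n .
\end{gather*}
Constants $c,C>0$ depend only on $A$ and $\gamma$ and may change from line to line. The dimension is always sufficiently large, and $o(1)$ terms are uniform over the arrangements considered. A further constant $b\ge1$ will be chosen in Proposition~\ref{prop:gain}. Constants that also depend on $b$ are written $C_b$.

\begin{assumption}\label{asm:size}
The arrangement is stationary, $n/2\le t\le2n^A$, and $N\le M\le\exp(n^\gamma)$.
\end{assumption}

\begin{assumption}\label{asm:flat}
$\E|N(0)-t|\le c_0t$, where $c_0>0$ is the constant chosen in Proposition~\ref{prop:gain}.
\end{assumption}

Assumption~\ref{asm:flat} costs nothing in the applications. For a $k$-fold packing or a $k$-fold covering, $N(0)-t$ has mean zero and is bounded on one side by $k-t$. Therefore
\begin{equation}\label{eq:L1}
\E|N(0)-t|\le2|k-t| .
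\end{equation}

\section{Geometry near a typical point}\label{sec:local}

Let $G_0$ be a standard Gaussian vector in $\R^n$, and let $\bar N$ be the conditional expectation of $N(G_0)$ given the arrangement.

\begin{lemma}\label{lem:enlarge}
For $0\le u\le H$,
\[
\#\{i:\beta_i\le u\}\le e^{C(u+1)^2}\bar N .
\]
Under Assumption~\ref{asm:size}, every ball of radius $\sqrt{n^2+2nu}$ contains at most $e^{C(u+1)^2}M$ centres.
\end{lemma}

\begin{proof}
By \eqref{eq:ball}, $G_0\in B_i$ whenever $\ip{v_i}{G_0}<-\beta_i-1$ and $|G_0|^2\le2n$. The first event has probability at least $1/2$ if $\beta_i\le-1$. If $-1<\beta_i\le u$, then $|v_i|\ge1/2$, and its probability is at least $e^{-C(u+1)^2}$. The second event fails with probability at most $e^{-cn}$. Summing over $i$ gives the first statement. The argument applies with any point as the origin, and $\bar N\le M$.
\end{proof}

Let $V(r)$ be the volume of the intersection of two unit balls at distance $r$, divided by the volume of one ball.

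\begin{lemma}\label{lem:pairs}
Suppose that every open unit ball contains at most $M$ points of a multiset in $\R^n$. Fix one of the points, and let $r_j$ be the distances from it to the points of the multiset. Put $g_j=1-r_j^2/2$. Then, for $0\le x\le\sqrt n$,
\[
\sum_{j:\ r_j\ge x/\sqrt n,\ |g_j|\ge x/\sqrt n}V(r_j)\le CMe^{-x^2/20}.
\]
\end{lemma}

\begin{proof}
We have $V(r)=0$ for $r\ge2$. For $r<2$ the intersection lies in a ball of radius $\sqrt{1-r^2/4}$, so $V(r)\le(1-r^2/4)^{n/2}$. Integrating over cross-sections gives
\begin{equation}\label{eq:caps}
V(r)\le\frac{C}{\sqrt n}\Big(1-\frac{r^2}{4}\Big)^{n/2}\quad(1\le r\le2),\qquad
\Pr[\theta_1\ge h]\ge\frac{c}{\sqrt n}(1-h^2)^{(n-1)/2}\quad(|h|<1),
\end{equation}
where $\theta$ is uniform on the unit sphere.

There are at most $M$ points with $r_j<1$. They contribute at most $Me^{-x^2/8}$.

Next let $1.1\le r_0^2\le4$ and $R^2=r_0^2-1$. Take a uniform point on the sphere of radius $R$ about the fixed point. It is within distance $1$ of a given point at distance $r$ with probability $\Pr[\theta_1>h]$, where
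\[
h=\frac{R^2+r^2-1}{2Rr},\qquad 1-h^2=\frac1{r^2}\Big(1-\frac{(r^2-r_0^2)^2}{4R^2}\Big).
\]
If $r_0^2\le r^2\le r_0^2+2/\sqrt n$, this probability is at least $cn^{-1/2}r^{-n}$ by \eqref{eq:caps}. The probabilities sum to at most $M$. Hence $\sum r_j^{-n}\le C\sqrt n\,M$ over this range of distances.

Since $r^2(1-r^2/4)=1-g^2$ for $g=1-r^2/2$, any set of points in this range contributes at most $CM\max_je^{-ng_j^2/2}$. Each range corresponds to an interval of values of $g$ of length $1/\sqrt n$. Summing over these intervals bounds the contribution of $r_j^2\ge1.1$ by $CMe^{-x^2/4}$.

Finally take $r_0^2=1.1$. Then $R<1$, so $h$ increases with $r$. It follows that at most $C\sqrt n\,M(1.1)^{n/2}$ points have $r_j^2\le1.1$. Those with $r_j\ge1$ contribute at most $C\sqrt n\,M(0.825)^{n/2}\le CMe^{-n/20}$.
\end{proof}

Call a ball \emph{active} if $|\beta_i|\le H$, and \emph{central} if $|\beta_i|\le b$. Let $N_b$ be the number of central balls. Two balls are \emph{aligned} if $|v_i-v_j|\le\rho$, and \emph{transversal} if $|\ip{v_i}{v_j}|\le\rho$.

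Independently of the arrangement, choose mutually orthogonal $d$-dimensional subspaces $E_0,\dots,E_{m+1}$ by a uniform random rotation. Denote the orthogonal projections onto them by $P_0,\dots,P_{m+1}$. Let $\Gamma$ be the event that the following conditions hold.
\begin{enumerate}[label=(G\arabic*)]
\item No ball has $\beta_i<-H$, at most $tn^{2A+1}$ balls are active, and $N_b\le t\log n$.
\item Any two active balls are aligned or transversal.
\item For all active $i,j$, including $i=j$, and all $\alpha$,
\[
\Big|\ip{P_\alpha v_i}{P_\alpha v_j}-\frac dn\ip{v_i}{v_j}\Big|\le\rho .
\]
\end{enumerate}

\begin{lemma}\label{lem:good}
Under Assumption~\ref{asm:size}, $\Pr[\Gamma]=1-o(1)$. Moreover, put $\mu=1+\min\{M/n,\ t\rho^2\log n\}$ and
\[
S=\sum\ip{P_0v_i}{P_0v_j}^2,
\]
where the sum is over pairs of central balls that are not aligned. Then $\E[S\,\ind_\Gamma]\le C_b\,t\mu$.
\end{lemma}

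\begin{proof}
Markov's inequality shows that (G1) has probability $1-o(1)$.

For $u\in\{b,H\}$, put $n'=\sqrt{n^2+2nu}$, $r_{ij}=|c_i-c_j|/n'$ and $g_{ij}=1-r_{ij}^2/2$. If $|\beta_i|,|\beta_j|\le u$, then $\ip{v_i}{v_j}=g_{ij}+O(u/n)$. By Campbell's formula, for $F\ge0$,
\begin{equation}\label{eq:campbell}
\E\sum_{i,j:\ \beta_i,\beta_j\le u}F(r_{ij})\le te^u\,\sup\sum_jF(r_{ij})V(r_{ij}),
\end{equation}
where the supremum is over realisations and over $i$.

Take $u=H$. A pair violating (G2) has $r_{ij}\ge\rho/2$ and $|g_{ij}|\ge\rho/2$. By \eqref{eq:campbell} and Lemmas~\ref{lem:enlarge} and~\ref{lem:pairs}, the expected number of such pairs is at most
\[
Cte^{H}e^{C(H+1)^2}Me^{-n^{2\gamma}/80}=o(1).
\]
For a fixed pair and a fixed $\alpha$, (G3) fails with probability at most $Ce^{-cn\rho^2}$. This is the usual concentration of the length of a random projection, together with polarisation. Under (G1) there are only polynomially many pairs. Thus $\Pr[\Gamma]=1-o(1)$.

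On $\Gamma$, every term of $S$ is at most $4\rho^2$. This gives
\[
\E[S\ind_\Gamma]\le4\rho^2t\log n\,\E N_b\le C_bt^2\rho^2\log n .
\]
For the other bound, split $v_j$ into its components parallel and orthogonal to $v_i$. Averaging over the subspaces bounds a term of $S$ by
\[
C\big(\ip{v_i}{v_j}^2+1/n\big)\le C_b\big(g_{ij}^2+1/n\big),
\]
now with $u=b$. Lemmas~\ref{lem:enlarge} and~\ref{lem:pairs}, applied with $x=0,1,2,\dots$, give
\[
\sum_{j:\,r_{ij}\ge1}(g_{ij}^2+1/n)V(r_{ij})\le C_bM/n .
\]
The points with $\rho/2\le r_{ij}<1$ contribute at most $C_bMe^{-n\rho^2/32}\le C_bM/n$. By \eqref{eq:campbell}, $\E S\le C_btM/n$.
\end{proof}

\section{A biased displacement}\label{sec:move}

\subsection{Construction}

Condition on the arrangement and on the subspaces. On $\Gamma$, choose by any fixed rule a maximal set $J$ of central balls no two of which are aligned. By (G2), they are pairwise transversal. An active ball is therefore aligned with at most one $j\in J$, and it is transversal to all the other members of $J$. If it is aligned with $j$, we say that it is \emph{attached} to $j$. By maximality, every central ball is attached. Outside $\Gamma$, put $J=\emptyset$.

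Let $K\ge1$ be a constant to be chosen, and let $n^{-3\gamma}\le\eta\le\eta_0$, where $\eta_0\le1/2$ is a small constant. Define
\[
\lambda=K\mu,\qquad a=\eta/\sqrt\lambda,\qquad\text{so that}\quad n^{-A}\le a\le\eta .
\]
Put $\Sigma=\sum_{j\in J}(P_0v_j)(P_0v_j)^{\mathsf T}$, regarded as an operator on $E_0$. Let $Q$ be its spectral projection onto the eigenvalues at most $\lambda$, and let $d_j=QP_0v_j$. Then
\begin{equation}\label{eq:frame}
a^2\sum_{j\in J}d_jd_j^{\mathsf T}\preceq\eta^2P_0,\qquad \ip{v_j}{d_j}=|d_j|^2 .
\end{equation}

Let $z_1,\dots,z_m,z_*,G$ be independent random vectors with the following laws:
\begin{itemize}
\item $z_\alpha$ is uniform on the sphere of radius $\sqrt d$ in $E_\alpha$;
\item $z_*$ is standard Gaussian in $E_{m+1}$;
\item $G$ is centred Gaussian in $E_0$, with covariance $P_0-a^2\sum_jd_jd_j^{\mathsf T}$.
\end{itemize}
Fix orientations $e_j\in\{-1,1\}$, to be chosen later, and put
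\[
\xi_j=\prod_{\alpha=1}^m\sin\ip{v_j}{z_\alpha}.
\]
Given these vectors, let $\eps_j\in\{-1,1\}$, $j\in J$, be independent with means $e_j\xi_j$. The displacement is
\[
W=a\sum_{j\in J}\eps_jd_j,\qquad Z=W+G+z_1+\dots+z_m+z_* .
\]
Let $Z_0$ be the same sum with $W+G$ replaced by an independent standard Gaussian vector $w_0$ in $E_0$. Then \eqref{eq:mean} applies to $Z_0$. Outside $\Gamma$, the conditional laws of $Z$ and $Z_0$ coincide.

Write $\|\cdot\|_r$ for the $L^r$ norm under independent uniform signs. Khintchine's inequality, comparison with Gaussian coefficients and \eqref{eq:frame} give
\begin{equation}\label{eq:khintchine}
\|\ip{x}{W}\|_r\le\eta|x|\sqrt r,\qquad \big\|\,|W|\,\big\|_r\le2\eta\sqrt n\qquad(2\le r\le n).
\end{equation}
Also, $\E\exp\ip{x}{Z-W}\le\exp(|x|^2/2)$ for every $x$, and the same holds for $Z_0$.

\subsection{The effect on one ball}

Throughout this subsection, the arrangement and the subspaces are fixed and $\Gamma$ holds. Fix an active ball with parameters $\beta$ and $v$. Let $j_0$ be the member of $J$ to which it is attached, if there is one. Put
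\[
\zeta=\sum_{\alpha=1}^m\ip{v}{z_\alpha}.
\]
Define $\eps'$ from $\eps$ by keeping the sign $\eps_{j_0}$ and replacing all the others by fresh uniform signs. Since $\E\xi_{j_0}=0$, the marginal law of $\eps'$ is uniform.

\begin{lemma}\label{lem:bias}
If $F$ is a polynomial of degree at most $10L$ in the signs and $|\tau|\le L$, then
\[
\big|\E[e^{-\ii\tau\zeta}F(\eps)]-\E[e^{-\ii\tau\zeta}F(\eps')]\big|\le n^{-7A}\|F\|_2 .
\]
Moreover, $|\E F(\eps)|\le2\|F\|_2$.
\end{lemma}

\begin{proof}
Expand $F$ in products of distinct signs. Every coefficient is at most $\|F\|_2$ in absolute value. The empty product and $\eps_{j_0}$ contribute equally to the two expectations.

Any other product is indexed by $I'=I$ or $I'=I\cup\{j_0\}$, where $I\subseteq J\setminus\{j_0\}$ has $l\ge1$ elements. It contributes nothing to the second expectation. Up to sign and its coefficient, its contribution to the first is
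\begin{equation}\label{eq:factor}
\prod_{\alpha=1}^m\E\Big[e^{-\ii\tau\ip{v}{z_\alpha}}\prod_{j\in I'}\sin\ip{v_j}{z_\alpha}\Big].
\end{equation}

Define $\chi$ by $\E e^{\ii\ip{x}{z_\alpha}}=\chi(|x|^2)$ for $x\in E_\alpha$. Comparing power series shows that, for $r\ge1$,
\[
\frac{d^r}{ds^r}\cos\sqrt s=(-1)^r\frac{r!}{(2r)!}\,\E\cos(U\sqrt s),
\]
where $U$ has density proportional to $(1-u^2)^{r-1}$ on $[-1,1]$. The $2r$-th moment of a coordinate of $z_\alpha$ is at most $(2r)!/(2^rr!)$. Hence $|\chi^{(r)}|\le2^{-r}$ on $[0,\infty)$.

Write the sines in \eqref{eq:factor} as exponentials. Each factor is then an average of at most two terms which, up to a number of modulus one, have the form
\[
\E_\sigma\Big[\prod_{j\in I}\sigma_j\cdot\chi\Big(\Big|x_0+\sum_{j\in I}\sigma_jP_\alpha v_j\Big|^2\Big)\Big].
\]
Here the $\sigma_j$ are uniform signs, and $x_0$ is $-\tau P_\alpha v$ or $-\tau P_\alpha v\pm P_\alpha v_{j_0}$. The argument of $\chi$ equals $s_0+D(\sigma)$, where
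\[
s_0=|x_0|^2+\sum_{j\in I}|P_\alpha v_j|^2
\]
and $D$ has degree at most two. By (G3) and transversality,
\[
|D|\le2\rho l(l+2|\tau|+2)\le26\,l\,n^{-\gamma}.
\]

Let $r=\lceil l/2\rceil$. The Taylor polynomial of $\chi$ at $s_0$ of degree $r-1$ has degree less than $l$ in $\sigma$, so its contribution vanishes. The factor is therefore bounded by
\[
\frac{(13\,l\,n^{-\gamma})^r}{r!}\le(71n^{-\gamma})^{l/2}.
\]
Since $|J|\le t\log n$, the choice of $m$ gives $|J|(71n^{-\gamma})^{m/2}\le n^{-8A}$. The sum of the absolute values of all the terms \eqref{eq:factor} is thus at most $2\sum_{l\ge1}n^{-8Al}\le n^{-7A}$.

The last statement follows by taking $\tau=0$. It is trivial if $J=\emptyset$.
\end{proof}

The vector $z_*$ serves to smooth the indicator of the ball. Put
\[
Y=\ip{v}{z_*}+\frac{|z_*|^2}{2n},\qquad \phi(x)=\Pr[x+Y<0],\qquad \Lambda(s)=\E e^{-sY},
\]
and let $\omega_0(x)=\min\{1,e^{-2x}\}$.

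\begin{lemma}\label{lem:smooth}
For $1\le r\le\log^2n$,
\begin{gather*}
\phi^{(r)}(x)=-\frac1{2\pi}\int(-\ii\tau)^{r-1}e^{-\ii\tau x}\Lambda(\ii\tau)\,d\tau,\qquad
|\phi^{(r)}(x)|\le(C\sqrt r)^r\omega_0(x),\\
\int|\tau|^{r-1}|\Lambda(\ii\tau)|\,d\tau\le(C\sqrt r)^r,\qquad
\int_{|\tau|>L}|\tau|^{r-1}|\Lambda(\ii\tau)|\,d\tau\le e^{-cL^2}.
\end{gather*}
\end{lemma}

\begin{proof}
Gaussian integration gives
\[
\Lambda(s)=(1+s/n)^{-d/2}\exp\Big(\frac{s^2|P_{m+1}v|^2}{2(1+s/n)}\Big),
\]
and $|P_{m+1}v|^2=p+o(1)$ by (G3). For $s=u+\ii\tau$ with $u\in\{0,2\}$,
\[
\operatorname{Re}\frac{s^2}{1+s/n}=\frac{nu^2}{n+u}-\frac{n^3\tau^2}{(n+u)((n+u)^2+\tau^2)} .
\]
Hence $|\Lambda(s)|\le Ce^{-c\tau^2}$ for $|\tau|\le n$, and $|\Lambda(s)|\le Ce^{-cn^2}(n/|\tau|)^{d/2}$ for $|\tau|>n$. All the statements follow by Laplace inversion of the density of $Y$ along the two lines $u=0$ and $u=2$.
\end{proof}

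Let $g_1,\dots,g_m$ be independent $\mathcal N(0,p)$ variables, and let $f$ be the $\mathcal N(0,2p)$ density. Define
\[
\kappa(\beta)=-\E\Big[f\Big(\beta+\frac12+\sum_\alpha g_\alpha\Big)\prod_\alpha\sin g_\alpha\Big],\qquad
\omega(\beta)=\min\{1,e^{-3\beta/2}\}.
\]
Then $|\kappa|\le C\omega_0\le C\omega$. Since $\E[e^{-g_1}\sin g_1]=-\sin p$,
\begin{equation}\label{eq:kappa}
\bar\kappa:=\int\kappa(\beta)e^\beta\,d\beta=-e^{p-1/2}(-\sin p)^m\ne0 .
\end{equation}

\begin{lemma}\label{lem:one}
If $\eta_0$ is small enough, depending only on $A$ and $\gamma$, then on $\Gamma$ every active ball $B_i$ satisfies
\[
\Pr[Z\in B_i]-\Pr[Z_0\in B_i]=a\,e_{j_0}|d_{j_0}|^2\kappa(\beta_i)+R_i,
\]
where
\[
|R_i|\le a\,(Ca+o(1))\,\omega(\beta_i)+n^{-5A}.
\]
The first term is absent if the ball is not attached.
\end{lemma}

\begin{proof}
For $w\in E_0$, put
\[
X(w)=\beta+\frac{md}{2n}+\zeta+\ip{v}{w}+\frac{|w|^2}{2n}.
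\]
By \eqref{eq:ball}, the two probabilities are $\E\phi(X(W+G))$ and $\E\phi(X(w_0))$. Let $W'$ be defined like $W$ with the signs $\eps'$. Let $W''$ be defined with uniform signs $\eps''$ that are independent of everything else. The lemma follows from four statements.
\begin{description}
\item[S1] $|\E\phi(X(W+G))-\E\phi(X(W'+G))|\le n^{-5A}$.
\item[S2] Conditionally on $z_1,\dots,z_m$, and for $\psi\in\{\phi,\phi'\}$,
\[
|\E\psi(X(W''+G))-\E\psi(X(w_0))|\le Ca^2\omega_0(\beta)e^{2|\zeta|}.
\]
\item[S3] For an attached ball, with $\kappa_n=\E[\xi_{j_0}\phi'(X(w_0))]$,
\[
\E\phi(X(W'+G))-\E\phi(X(W''+G))=a\,e_{j_0}|d_{j_0}|^2\kappa_n+O\big(a(a+\rho)\omega_0(\beta)\big).
\]
For an unattached ball, the left side is zero.
\item[S4] $|\kappa_n-\kappa(\beta)|\le o(1)\,\omega(\beta)$.
\end{description}

\noindent\textit{Proof of S1.}
Write $X(W+G)=X(G)+\Delta(\eps)$, where
\[
\Delta=\ip{v+G/n}{W}+\frac{|W|^2}{2n}.
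\]
Given $G$, this is a polynomial of degree at most two in the signs. Let $q=2\lceil3A\log n\rceil$. By \eqref{eq:khintchine},
\[
\E_G\|\Delta^r\|_2\le(C\eta\sqrt r)^r\qquad(1\le r\le q).
\]

Expand $\phi$ about $X(G)$, with a remainder of order $q$. The number $q$ is even, so Lemmas~\ref{lem:bias} and~\ref{lem:smooth} bound the expected remainder, under either law of the signs, by
\[
2(C\sqrt q)^q(C\eta\sqrt q)^q/q!\le2(C\eta)^q\le2n^{-6A},
\]
provided $C\eta_0\le1/e$.

The terms of order zero agree. In a term of order $1\le r<q$, insert the Fourier representation of $\phi^{(r)}$ and condition on $G$. By Lemma~\ref{lem:bias}, the frequencies $|\tau|\le L$ contribute at most
\[
n^{-7A}(C\sqrt r)^r(C\eta\sqrt r)^r/r!\le n^{-7A}(C\eta)^r
\]
to the difference. For the other frequencies use the crude bound $|\Delta|\le n^C(1+|G|)$. They contribute at most $n^{Cq}e^{-cL^2}$. Summing over $r$ proves S1.

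\medskip\noindent\textit{Proof of S2.}
Put $a_j=|\ip{v}{d_j}|+|d_j|/\sqrt n$. By \eqref{eq:frame}, $a_j\le C$ and $a^2\sum_ja_j^2\le C$.

The first derivative of $X$ along $d_j$ is $\ip{v+w/n}{d_j}$. The second is $|d_j|^2/n$, and the higher ones vanish. Lemma~\ref{lem:smooth} therefore gives, for $1\le r\le4$,
\begin{equation}\label{eq:deriv}
|\partial_{d_j}^r\psi(X(w))|\le C\,a_j^r\,\omega_0(\beta)\,e^{2|\zeta|+2|\ip{v}{w}|}\,(1+|w|/\sqrt n)^4 .
\end{equation}

Replace the signs of $W''$, one at a time, by independent standard Gaussian variables. At the end, $W''+G$ has been replaced by a vector with the law of $w_0$. The first three moments agree at each replacement. For all the intermediate vectors $w$, the last two factors of \eqref{eq:deriv}, without $e^{2|\zeta|}$, have bounded moments of each fixed order. Taylor's formula with integral remainder bounds the total error by
\[
C\omega_0(\beta)e^{2|\zeta|}\,a^4\sum_ja_j^4\le Ca^2\omega_0(\beta)e^{2|\zeta|}.
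\]
Note also that $\E e^{2|\zeta|}\le C$.

\medskip\noindent\textit{Proof of S3.}
Given the $z_\alpha$, the law of $\eps'$ has density $1+e_{j_0}\xi_{j_0}\eps''_{j_0}$ with respect to the law of $\eps''$. The left side of S3 thus equals
\[
e_{j_0}\E\big[\xi_{j_0}\eps''_{j_0}\phi(X(w))\big],\qquad w=W''+G .
\]
Average over $\eps''_{j_0}$ and use \eqref{eq:deriv}. This gives
\[
a\,e_{j_0}\E\big[\xi_{j_0}\phi'(X(w))\ip{v+w/n}{d_{j_0}}\big]+O(a^2\omega_0(\beta)).
\]
Since $|v-v_{j_0}|\le\rho$, \eqref{eq:frame} implies
\[
\ip{v+w/n}{d_{j_0}}=|d_{j_0}|^2+O(\rho+|w|/n).
\]
The moments of $|w|/n$ are of order $n^{-1/2}\le\rho$. Now apply S2 with $\psi=\phi'$.

\medskip\noindent\textit{Proof of S4.}
Let $\Lambda_0$ be defined like $\Lambda$, with $w_0$ in place of $z_*$. By Lemma~\ref{lem:smooth},
\[
\kappa_n=-\frac1{2\pi}\int e^{-\ii\tau\beta}\Lambda(\ii\tau)\Lambda_0(\ii\tau)\prod_{\alpha=1}^m
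\E\big[e^{-\ii\tau(\ip{v}{z_\alpha}+d/(2n))}\sin\ip{v_{j_0}}{z_\alpha}\big]\,d\tau .
\]
For fixed $\tau$, both $\Lambda(\ii\tau)$ and $\Lambda_0(\ii\tau)$ tend to $e^{-\ii\tau p/2-p\tau^2/2}$. Each factor of the product tends to $\E[e^{-\ii\tau(g_1+p/2)}\sin g_1]$. By (G3) and $|v-v_{j_0}|\le\rho$, these limits are uniform over the balls considered.

The bounds on $\Lambda$ allow passage to the limit under the integral. As $(m+2)p=1$, we obtain $|\kappa_n-\kappa(\beta)|=o(1)$ uniformly. Both terms are also $O(\omega_0(\beta))$. Since $\omega=\omega_0^{3/4}$, a weighted geometric mean of the two bounds gives S4.
\end{proof}

\subsection{The total effect}

Let $N_H(x)$ be the number of balls that contain $x$ and have $\beta_i\le H$. From here on, expectations include the arrangement and the subspaces.

\begin{proposition}\label{prop:gain}
The constants $b,K,c_0,\eta_0$ can be chosen, depending only on $A$ and $\gamma$, so that the following holds under Assumptions~\ref{asm:size} and~\ref{asm:flat}. For either sign $\pm$, the orientations $e_j$ can be chosen so that
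\[
\pm\big(\E N_H(Z)-\E N_H(Z_0)\big)\ge c\,\eta\,t/\sqrt\mu .
\]
\end{proposition}

\begin{proof}
For $j\in J$, let $h_j$ be the sum of $\kappa(\beta_i)$ over the balls attached to $j$. Choose $e_j$ so that $e_jh_j=\pm|h_j|$. Sum Lemma~\ref{lem:one} over the active balls. By \eqref{eq:intensity}, $\E\sum_i\omega(\beta_i)\le Ct$. The expected number of active balls is at most $tn^{2A}$, and $a\ge n^{-A}$. Hence
\begin{equation}\label{eq:sum}
\pm\big(\E N_H(Z)-\E N_H(Z_0)\big)\ge a\,\E\sum_{j\in J}|d_j|^2|h_j|-(Ca+o(1))\,at .
\end{equation}
Put $Q'=P_0-QP_0$. On $\Gamma$, $|d_j|^2\ge p/2-|Q'v_j|^2$. We estimate the two resulting sums separately.

\medskip\noindent Step (a): Let $T=\sum_{|\beta_i|>b}\omega(\beta_i)$. By \eqref{eq:intensity}, $\E T\le Cte^{-b/2}$. On $\Gamma$ every central ball is attached, so in all cases
\[
\sum_{j\in J}|h_j|\ge\operatorname{sign}(\bar\kappa)\sum_i\kappa(\beta_i)-CT-CN_b\ind_{\Gamma^c}.
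\]
By \eqref{eq:intensity} and \eqref{eq:kappa}, the first term on the right has expectation $(|\bar\kappa|+o(1))t$. Lemma~\ref{lem:enlarge} and Assumption~\ref{asm:flat} give
\[
\E[N_b\ind_{\Gamma^c}]\le C_b\big(t\Pr[\Gamma^c]+\E|\bar N-t|\big)\le C_b(c_0+o(1))\,t .
\]
Therefore
\[
\E\sum_{j\in J}|h_j|\ge\big(|\bar\kappa|-Ce^{-b/2}-C_bc_0-o(1)\big)\,t .
\]

\noindent Step (b): If $i$ is attached to $j$, then $|Q'v_j|^2\le2|Q'v_i|^2+2\rho^2$. By the definition of $Q$,
\[
|Q'v_i|^2\le\lambda^{-1}\sum_{j\in J}\ip{P_0v_i}{P_0v_j}^2 .
\]
A central ball is aligned with only one member of $J$. So, on $\Gamma$,
\[
\sum_{j\in J}|Q'v_j|^2|h_j|\le CT+C\rho^2N_b+C\lambda^{-1}(N_b+S).
\]
The left side vanishes outside $\Gamma$. By Lemma~\ref{lem:good} and $\lambda=K\mu$, its expectation is at most
\[
\big(Ce^{-b/2}+C_b/K+o(1)\big)\,t .
\]

\noindent Step (c): Choose $b$ large, and then $c_0$ small and $K$ large. Steps (a) and (b) give
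\[
\E\sum_{j\in J}|d_j|^2|h_j|\ge p|\bar\kappa|\,t/4 .
\]
Finally decrease $\eta_0$ so that the last term of \eqref{eq:sum} is at most $p|\bar\kappa|at/8$. This is possible because $a\le\eta_0$. Since $a=\eta/\sqrt{K\mu}$, the proposition follows.
\end{proof}

\section{Lower bounds for the deficit and the excess}\label{sec:lower}

It remains to deal with the balls that have $\beta_i>H$. For such a ball, the sub-Gaussian bound stated after \eqref{eq:khintchine} gives
\begin{equation}\label{eq:tail}
\Pr\big[\ip{v_i}{Z-W}\le-\beta_i/2\big]\le\exp\Big(-\frac{\beta_i^2}{8(1+2\beta_i/n)}\Big)\le e^{-2\beta_i},
\end{equation}
conditionally on the arrangement and the subspaces. The same bound holds for $Z_0$. By \eqref{eq:intensity},
\[
\E\sum_{\beta_i>H}e^{-2\beta_i}\le tn^{-2A}.
\]
Together with \eqref{eq:mean} and \eqref{eq:ball}, this yields
\begin{equation}\label{eq:baseline}
t-tn^{-2A}\le\E N_H(Z_0)\le t .
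\end{equation}

\begin{theorem}[Multiple packings]\label{thm:packing}
For every $A\ge1$ there are $c>0$ and $n_0$ such that, for $n\ge n_0$ and $n\le k\le n^A$,
\[
\delta_k(n)\le k-c\sqrt{kn}.
\]
\end{theorem}

\begin{proof}
Take a $k$-fold packing of density $t$, and pass to a stationary one. Let $\gamma=1/10$ and $M=k$. If $t<k/2$, the claim follows from $k\ge\sqrt{kn}$. Otherwise Assumption~\ref{asm:size} holds. If Assumption~\ref{asm:flat} fails, then \eqref{eq:L1} gives
\[
k-t\ge c_0t/2\ge c_0\sqrt{kn}/4 .
\]

In the remaining case, apply Proposition~\ref{prop:gain} with the plus sign and $\eta=\eta_0$. Here $\mu\le1+k/n\le2k/n$. By \eqref{eq:baseline},
\[
k\ge\E N(Z)\ge\E N_H(Z)\ge t-tn^{-2A}+c\sqrt{kn}.
\]
Since $tn^{-2A}\le n^{-A}$, the theorem follows.
\end{proof}

For packings, the balls with $\beta_i>H$ could simply be discarded. For coverings, it must be shown that the displacement does not enter them. A smaller step is needed for this.

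\begin{theorem}[Multiple coverings]\label{thm:covering}
For every $A\ge1$ and $\gamma\in(0,1/10]$ there is $n_0$ such that the following holds for $n\ge n_0$ and $n\le k\le n^A$. Every $k$-fold covering of $\R^n$ by congruent balls with multiplicity at most $\exp(n^\gamma)$ has density at least
\[
k+\sqrt{kn}\;n^{-5\gamma}.
\]
\end{theorem}

\begin{proof}
Pass to a stationary covering of the same density $t$, and suppose that $t-k<\sqrt{kn}\,n^{-5\gamma}$. Then $k\le t\le2k$, and both assumptions hold by \eqref{eq:L1}. Apply Proposition~\ref{prop:gain} with the minus sign and $\eta=n^{-3\gamma}$. Since $\mu\le2t\rho^2\log n$,
\begin{equation}\label{eq:drop}
\E N_H(Z)\le t-c\sqrt{kn}\;n^{-4\gamma}/\sqrt{\log n}.
\end{equation}

Let $r=\lceil2A/\gamma\rceil$. Lemma~\ref{lem:bias} and \eqref{eq:khintchine} give
\[
\Pr[|W|>L]\le2(2\eta\sqrt n/L)^{2r}=2(2n^{-\gamma})^{2r}\le n^{-3A}.
\]

Now condition on the arrangement and the subspaces, and consider a ball with $\beta_i>H$. If $Z\in B_i$, then either the event in \eqref{eq:tail} occurs, or $|\ip{v_i}{W}|\ge\beta_i/2$. When $|W|\le L$, the second alternative requires
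\[
\beta_i^2\le4L^2(1+2\beta_i/n),
\]
and hence $\beta_i\le3L$ and $|v_i|\le3/2$. In that case put $l=2\lceil\beta_i\rceil\le10L$. Lemma~\ref{lem:bias} and \eqref{eq:khintchine} show that
\[
\Pr\big[|\ip{v_i}{W}|\ge\beta_i/2\big]\le2\big(3\eta\sqrt{2l}/\beta_i\big)^l\le e^{-2\beta_i}.
\]
Thus $\Pr[Z\in B_i,\ |W|\le L]\le2e^{-2\beta_i}$ for every ball with $\beta_i>H$.

Because of its Gaussian component $z_*$, the point $Z$ almost surely lies on no boundary sphere. So $N(Z)\ge k$ almost surely, and
\[
k(1-n^{-3A})\le\E\big[N(Z)\,\ind\{|W|\le L\}\big]\le\E N_H(Z)+2tn^{-2A}.
\]
By \eqref{eq:drop},
\[
t-k\ge c\sqrt{kn}\,n^{-4\gamma}/\sqrt{\log n}-5n^{-A}.
\]
For large $n$ this contradicts the supposition.
\end{proof}

\section{Random arrangements}\label{sec:upper}

The following construction is standard in the spirit of \cite{rog57,er62}. It is included to show how close the lower bounds are to the truth.

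\begin{proposition}\label{prop:random}
Let $n\ge2$, $t>0$ and $U=n\log(n(t+2))$. There is a periodic arrangement of unit balls with
\[
\sup_x|N(x)-t|\le C(\sqrt{tU}+U),
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Put $h=1/(2n(t+1))$. On the torus $\R^n/(4\mathbb Z)^n$, choose a grid of at most $e^{CU}$ points such that every point of the torus is within $h/2$ of the grid. Take a Poisson process with mean $t$ on a unit ball.

The numbers of its points within distances $1-h$ and $1+h$ of a grid point are Poisson variables whose means are within $1$ of $t$. Apply Bernstein's inequality and a union bound. With positive probability, all these numbers are within $C(\sqrt{tU}+U)$ of $t$. For every $x$, the value $N(x)$ lies between the two numbers belonging to a nearest grid point. Lift the points to $\R^n$.
\end{proof}

The density of a periodic arrangement is the mean of $N$, so it lies between $\inf N$ and $\sup N$. For $n\le k\le n^A$, apply Proposition~\ref{prop:random} with
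\[
t=k\pm C'\big(\sqrt{kn\log n}+n\log n\big),
\]
where $C'$ is large in terms of $A$. The plus sign gives a $k$-fold covering whose density and multiplicity are at most $k+O(\sqrt{kn\log n}+n\log n)$. The minus sign gives a $k$-fold packing when $k$ exceeds a large multiple of $n\log n$. For smaller $k$, the inequality $k-\delta_k(n)\le C\sqrt{kn\log n}$ is trivial. Together with Theorems~\ref{thm:packing} and~\ref{thm:covering}, this proves (i) and (ii) of Section~\ref{sec:intro}.

\begin{corollary}
Let $k=k(n)$ and $n\to\infty$. If $\delta_k(n)/k\to1$, then $k/n\to\infty$. Conversely, if $k/(n\log n)\to\infty$, then $\delta_k(n)/k\to1$.
\end{corollary}

\begin{proof}
Suppose that $k/n$ is bounded along a subsequence. If $k\ge n$, Theorem~\ref{thm:packing} with $A=2$ keeps $\delta_k(n)/k$ away from $1$. If $k<n$, choose an integer $r$ with $n\le rk\le2n$. Repeating every ball $r$ times shows that
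\[
\delta_k(n)/k\le\delta_{rk}(n)/(rk),
\]
so the theorem applies again.

The converse follows from Proposition~\ref{prop:random}, because $n\log(n(k+2))=o(k)$.
\end{proof}

\begin{remark}
The multiplicity bound enters through Lemma~\ref{lem:good}. It is automatic for packings. In a covering with exponentially large multiplicity, balls through a typical point may meet at intermediate angles, and (G2) may fail.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For $k$ between $n$ and any fixed power of $n$, no $k$-fold packing of congruent balls improves on the deficit of a random arrangement by more than a factor of order $\sqrt{\log n}$. The exponents of $k$ and $n$ in the deficit are thereby determined. So is the location of the transition to nearly perfect packings, up to a factor $\log n$.

Three points are not settled here. First, the factor $\sqrt{\log n}$ remains. It parallels the gap between the orders $n$ and $n\log n$ for ordinary coverings. Second, the constant in Theorem~\ref{thm:packing} deteriorates with $A$, so the theorem makes no claim for superpolynomial $k$. Third, Theorem~\ref{thm:covering} loses a factor $n^{5\gamma}$ and assumes a bound on the multiplicity. Whether every $k$-fold covering in this range has density at least $k+c\sqrt{kn}$ is left open.

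\end{document}
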